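\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\gev{~{\rm GeV}}
\def\tr{{\rm tr}}
\def\lb{\bar\lambda}
\def\gg{\gamma\gamma}

\begin{document}
\title{Sharp limits on the 125~GeV diphoton rate\\ in two-Higgs-doublet models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest diphoton rate that vacuum stability and unitarity allow in the two-Higgs-doublet model (2HDM) has been estimated numerically. We treat the problem analytically. For the most general potential we prove a sum rule for the couplings of the three neutral scalars to $H^+H^-$. It gives $g_{hH^+H^-}\geq -m_h\sqrt{8\pi/3}$ for every mixing pattern and mass ordering. In explicit ranges of the parameters we find the exact minimum of this coupling, both at fixed $hVV$ coupling and at fixed $\alpha$ and $\beta$. A closed formula then gives the maximal Type I rate to within $1\%$. For $m_{H^\pm}=90\gev$ it is $1.93$, or $1.63$ with the stricter perturbativity condition under which a limit of $1.3$ had been reported. In Type II, for a nearly SM-like $hVV$ coupling, the diphoton rate can exceed the larger of $1$ and the $ZZ$ rate by at most $3\%$. Mass degeneracy does not increase the charged-Higgs effect.
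\end{abstract}

\section{The 125~GeV diphoton signal}

The diphoton excess in the early LHC data has disappeared, and ATLAS now measures a rate of $1.04^{+0.10}_{-0.09}$ times the Standard Model (SM) value~\cite{ATLAS}. To interpret any future deviation one needs to know how large an effect the 2HDM can produce. Jiang~\cite{Jiang}, reporting the scan of Drozd, Grzadkowski, Gunion and Jiang~\cite{DGGJ}, found that stability, unitarity and perturbativity decide this question. The Type I rate did not exceed about $1.3$, and it was not enhanced when the 125~GeV state was the heavier scalar. Large Type II rates came with still larger $ZZ$ or $\tau\tau$ rates.

Posch~\cite{Posch} had obtained a Type I partial width of about $1.7$ times the SM one at $m_{H^\pm}=100\gev$, by a numerical search that does not certify a global maximum. In the inert doublet model, where the scalars do not mix, stability bounds the $hH^+H^-$ coupling directly~\cite{Posch,ABG,SK}. \'Swie\.zewska and Krawczyk~\cite{SK} found $\lambda_3>-1.47$, and an upper limit from the global minimum condition. With mixing, the coupling has been mapped by scans~\cite{Bernon}. Stability and unitarity of the general potential have been studied analytically in Refs.~\cite{IS,JL,Bahl}. To our knowledge, no earlier work proves a limit of the inert type for arbitrary mixing or finds the extremal coupling away from alignment. We do both here. All numbers below are evaluations of closed formulas with $m_h=125\gev$ and $v=246\gev$.

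\section{Two-Higgs-doublet model and its constraints}

We use the bilinears $K_{ab}=\Phi_a^\dagger\Phi_b$~\cite{bilinear}. The matrix $K$ ranges over all positive semidefinite Hermitian $2\times2$ matrices. The general potential is a linear function of $K$ plus the quartic part
\begin{align}
\tfrac12Q(K,K)={}&\tfrac12\lambda_1K_{11}^2+\tfrac12\lambda_2K_{22}^2+\lambda_3K_{11}K_{22}+\lambda_4|K_{12}|^2\nonumber\\
&+\left[\tfrac12\lambda_5K_{12}^2+(\lambda_6K_{11}+\lambda_7K_{22})K_{12}+{\rm h.c.}\right],
\end{align}
where $Q$ is a real symmetric bilinear form. We take all physical masses to be positive, write $m_\pm=m_{H^\pm}$, and impose two tree-level conditions.

\emph{Stability} means that the electroweak vacuum is a global minimum. In particular $Q(K,K)\geq0$ for $K\geq0$. \emph{Unitarity} means that the eigenvalues of the scalar scattering matrix~\cite{unit} have modulus at most $3\lb$, with $\lb=8\pi/3$. In every orthonormal basis of doublets, $3\lambda_1$ is a diagonal element of that Hermitian matrix. Hence
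\be\label{U}
Q(uu^\dagger,uu^\dagger)\leq\lb\qquad\text{for every unit vector }u\in\mathbb C^2 .
\ee
Our inequalities use unitarity only through (\ref{U}), so a different perturbativity criterion just changes $\lb$.

In the Higgs basis $(H_1,H_2)$ the vacuum is $K_0={\rm diag}(v^2/2,0)$. Stationarity removes all terms linear in $X=K-K_0$ except one:
\be\label{V}
V-V_0=m_\pm^2X_{22}+\tfrac12Q(X,X).
\ee
A displacement $\delta H_1^0=n_1/\sqrt2$, $\delta H_2^0=(n_2+in_3)/\sqrt2$ changes $K$ at first order by
\be
X_n=v\begin{pmatrix}n_1&(n_2+in_3)/2\\(n_2-in_3)/2&0\end{pmatrix}.
\ee
Put $E={\rm diag}(0,1)$. The neutral mass matrix $\mathcal M^2$, the vector $\mathbf g$ of couplings to $H^+H^-$ in $V$, and the self-coupling of $H_2$ follow from (\ref{V}):
\be\label{dict}
n^T\mathcal M^2n'=Q(X_n,X_{n'})+m_\pm^2(n_2n_2'+n_3n_3'),\qquad \mathbf g\cdot n=Q(X_n,E),\qquad Z_2=Q(E,E).
\ee
A mass eigenstate with unit vector $n$ has $H^+H^-$ coupling $g=\mathbf g\cdot n$ and reduced $VV$ coupling $\kappa=n_1$. We choose $\kappa\geq0$ and write $s^2=1-\kappa^2$. Up to normalization, these are the physical parameters of Ref.~\cite{GHOO}. The state under study is called $h$, whatever its place in the spectrum.

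\begin{result}[any 2HDM]\label{R1}
Stability holds if and only if, for all $n\in\mathbb R^3$ and $\rho>0$,
\be\label{crit}
n^T\mathcal M^2n+2\rho\,\mathbf g\cdot n+Z_2\rho^2\geq m_\pm^2\min\{n_2^2+n_3^2,\ 4\rho n_1/v\}.
\ee
If also $Z_2\leq\lb$, there is a $\xi\in[0,1]$ such that the three neutral states obey
\be\label{sum}
\sum_{i=1}^3\frac{(g_i-2\xi\kappa_im_\pm^2/v)^2}{m_i^2}\leq\lb .
\ee
In particular, each neutral state has
\be\label{window}
-m_h\sqrt{\lb}\ \leq\ g\ \leq\ 2\kappa m_\pm^2/v+m_h\sqrt{\lb}.
\ee
\end{result}

\begin{proof}
Write $n_\perp^2=n_2^2+n_3^2$ and $K=K_0+\tau(X_n+\rho E)$ with $\tau>0$. Every $K$ with $K_{22}>0$ has this form, and the other configurations are limits of these. Since $K_{22}>0$, we have $K\geq0$ exactly when $\det K\geq0$, that is, when
\[
2\rho/\tau\geq n_\perp^2-4\rho n_1/v .
\]
By (\ref{V}) and (\ref{dict}), $2(V-V_0)/\tau^2$ equals the left side of (\ref{crit}) plus $m_\pm^2(2\rho/\tau-n_\perp^2)$. The infimum of the allowed values of $2\rho/\tau$ is $\max\{0,n_\perp^2-4\rho n_1/v\}$. This proves the equivalence.

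The right side of (\ref{crit}) is at least $\min\{0,4\rho n_1m_\pm^2/v\}$. Taking $\rho^2=n^T\mathcal M^2n/\lb$ gives
\[
\mathbf g\cdot n\geq\min\{0,2n_1m_\pm^2/v\}-(\lb\,n^T\mathcal M^2n)^{1/2}\qquad\text{for all }n .
\]
The right side here is the minimum of $x\cdot n$ over the compact convex set of points $x=(2\xi m_\pm^2/v,0,0)+y$ with $0\leq\xi\leq1$ and $y^T(\mathcal M^2)^{-1}y\leq\lb$. Thus no plane separates $\mathbf g$ from this set, and $\mathbf g$ belongs to it. In the mass basis this is (\ref{sum}). Keeping one term gives (\ref{window}).
\end{proof}

For the inert model, (\ref{window}) reduces to the two limits of Ref.~\cite{SK}. Result~\ref{R1} shows that mixing, CP violation and hard $Z_2$ breaking cannot push $g$ below $-m_h\sqrt{\lb}=-362\gev$.

To show that our lower bounds are attained we use one family of potentials. For vacuum values $\langle\Phi_{1,2}^0\rangle=v(c_\beta,s_\beta)/\sqrt2$, put $\delta K=K-\langle K\rangle$ and $H_2=c_\beta\Phi_2-s_\beta\Phi_1$. Let
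\begin{gather}
V=m_\pm^2H_2^\dagger H_2+\frac{(\lb\,\delta K_{11}-p\,\delta K_{22})^2}{2\lb}+\eta_R({\rm Re}\,\delta K_{12})^2+\eta_I({\rm Im}\,\delta K_{12})^2,\label{fam}\\
0<p\leq\lb/3,\qquad\eta_R,\eta_I\geq0,\qquad\eta_R+\eta_I=4p .\nonumber
\end{gather}
This is a CP-conserving potential with softly broken $Z_2$, so it admits Type I and Type II Yukawa couplings. It is stable, being non-negative and zero in the vacuum. Its quartic couplings are $\lambda_1=\lb$, $\lambda_2=p^2/\lb$, $\lambda_3=-p$, $\lambda_4=2p$ and $\lambda_5=(\eta_R-\eta_I)/2$. The scattering eigenvalues are~\cite{unit}
\begin{gather*}
\tfrac32(\lambda_1+\lambda_2)\pm\sqrt{\tfrac94(\lambda_1-\lambda_2)^2+(2\lambda_3+\lambda_4)^2},\qquad
\tfrac12(\lambda_1+\lambda_2)\pm\sqrt{\tfrac14(\lambda_1-\lambda_2)^2+\lambda_{4,5}^2},\\
\lambda_3+2\lambda_4\pm3\lambda_5,\qquad\lambda_3\pm\lambda_{4,5}.
\end{gather*}
As $2\lambda_3+\lambda_4=0$ and $|\lambda_5|\leq2p$, their moduli are at most $3\lb$, $\lb+2p$, $9p$ and $3p$ respectively. So unitarity holds. If strict inequalities are preferred, add a small multiple of $\delta K_{11}^2+\delta K_{22}^2$ and scale $V$ down slightly. The extreme values below are then approached instead of attained.

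At $\beta=\pi/2$ and $p=m_h\sqrt{\lb}/v=1.47$, the potential (\ref{fam}) is an inert model with $g=-m_h\sqrt{\lb}$. The other neutral states have squared masses $m_\pm^2+\eta_{R,I}v^2/2$. The lower end of (\ref{window}) is therefore attained for every $m_\pm$. We now find how this minimum rises with mixing.

\begin{result}[any 2HDM, fixed $hVV$ coupling]\label{R2}
Let $\lb=8\pi/3$ and
\[
0\leq s\leq\min\left\{\frac12,\ \frac{m_h}{2m_\pm},\ \Big(\frac{170\gev}{m_\pm}\Big)^2\right\}.
\]
Define $\mu^2=m_h^2-s^2m_\pm^2$, $D=\mu\sqrt{\lb}$ and $t=s(m_\pm^2-m_h^2)/(vD+\kappa m_h^2)$. The minimum of $g$ over all stable and unitary potentials with the given $m_h$, $m_\pm$ and $\kappa$ is
\be\label{gmin}
g_{\min}=-D+t^2\,(D+\kappa m_h^2/v).
\ee
It is attained by a potential (\ref{fam}) with $\cot\beta=|t|$.
\end{result}

\begin{proof}
Rephase $H_2$ so that $n=(\kappa,s,0)$. Define a Hermitian matrix $C$ by $Q(X_n,Y)=\tr(CY)$ for all Hermitian $Y$. By (\ref{dict}), the equation $\mathcal M^2n=m_h^2n$ is equivalent to
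\be\label{C}
C_{11}=\kappa m_h^2/v,\qquad C_{12}=s(m_h^2-m_\pm^2)/v=-t(C_{11}+D).
\ee
Also $C_{22}=g$ and $Q(X_n,X_n)=\tr(CX_n)=\mu^2$.

Take $u=(t,1)/\sqrt{1+t^2}$, $\rho=\mu/\sqrt{\lb}$ and $Y=X_n+\rho uu^\dagger$. Then $\tr\,Y>0$ and
\[
\det Y=\frac v4\left[4\rho\,\frac{\kappa-st}{1+t^2}-vs^2\right].
\]
In the stated range $\kappa\geq0.866$ and $\mu\geq0.866\,m_h$. Hence $\rho>37\gev$, $vD+\kappa m_h^2>90500\gev^2$ and $|t|<0.32$. The first term in the bracket exceeds $94\gev$ and the second is below $62\gev$, so $Y\geq0$. Stability and (\ref{U}) now give
\[
0\leq Q(Y,Y)\leq\mu^2+2\rho\,u^\dagger Cu+\lb\rho^2=2\rho\,(D+u^\dagger Cu)=\frac{2\rho\,(g-g_{\min})}{1+t^2}.
\]

Conversely, define $C$ by (\ref{C}) and $C_{22}=g_{\min}$. Its eigenvalues are $-D$, with eigenvector $u$, and $c=C_{11}+t^2(C_{11}+D)$. In the stated range $C_{11}/D<0.203$, so $0<c<D/3$. Put $p=\lb c/D$ and
\[
V=m_\pm^2X_{22}+\frac{[\tr(CX)]^2}{2\mu^2}+4p\,({\rm Im}\,X_{12})^2 .
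\]
Since $\tr(CX_n)=\mu^2$, this potential satisfies $Q(X_n,\cdot)=\tr(C\,\cdot)$. It thus has the required $m_h$, $\kappa$ and $g$. The real rotation that diagonalizes $C$ turns it into (\ref{fam}) with $\eta_R=0$ and $\cot\beta=|t|$. The determinant of the CP-even mass matrix shows that the second CP-even state has mass $\kappa m_hm_\pm/\mu>0$.
\end{proof}

Finally we fix $\tan\beta$ as well, in the CP-conserving model with $\lambda_6=\lambda_7=0$. Write the components of a CP-even state along $(\Phi_1,\Phi_2)$ as $(c_\beta\kappa_d,s_\beta\kappa_u)$. Allowing $s$ either sign,
\be\label{yuk}
\kappa_u=\kappa+s\cot\beta,\qquad\kappa_d=\kappa-s\tan\beta .
\ee
For the lighter scalar, $\kappa=\sin(\beta-\alpha)$ and $s=\cos(\beta-\alpha)$. In Type I all fermion couplings scale with $\kappa_u$. In Type II those of the down-type quarks and charged leptons scale with $\kappa_d$. Define
\begin{gather*}
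k_1=c_\beta^2\kappa_d,\qquad k_2=s_\beta^2\kappa_u,\qquad\sigma=\kappa_u+\kappa_d,\qquad L=\lb v^2,\\
w_0=\kappa_u\left[m_h^2(k_2-k_1)-2m_\pm^2s_\beta^2(\kappa_u-\kappa)\right].
\end{gather*}

\begin{result}[Types I and II, fixed $\alpha$ and $\beta$]\label{R3}
Suppose $\kappa_u>0$, $\kappa_d\geq0$ and $w_0>0$. Let $y_*$ be the positive root of $y^2=L(w_0-c_\beta^2\sigma y)$. Then stability and unitarity imply
\be\label{gab}
gv\geq(m_h^2-2m_\pm^2)(\kappa_u-\kappa)-(y_*+m_h^2k_1)/s_\beta^2 .
\ee
Equality is attained whenever the numbers
\be\label{peta}
p=\frac{y_*+Lk_1}{v^2k_2},\qquad
\eta_R=\frac{2}{v^2}\left[\frac{y_*+m_h^2\kappa_d+2m_\pm^2k_2}{s_\beta^2\sigma}-m_\pm^2\right]
\ee
satisfy $p\leq\lb/3$ and $0\leq\eta_R\leq4p$.
\end{result}

\begin{proof}
Let $M^2=m_{12}^2/(s_\beta c_\beta)=m_\pm^2+(\lambda_4+\lambda_5)v^2/2$. The CP-even mass matrix~\cite{GH} has diagonal entries $\lambda_1v^2c_\beta^2+M^2s_\beta^2$ and $\lambda_2v^2s_\beta^2+M^2c_\beta^2$. Its off-diagonal entry is $(\lambda_3v^2+M^2-2m_\pm^2)s_\beta c_\beta$. The eigenvalue equations are therefore
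\begin{align}
v^2(\lambda_1k_1+\lambda_3k_2)&=m_h^2\kappa_d+s_\beta^2(2m_\pm^2\kappa_u-\sigma M^2)\equiv-y,\label{e1}\\
v^2(\lambda_3k_1+\lambda_2k_2)&=m_h^2\kappa_u+c_\beta^2(2m_\pm^2\kappa_d-\sigma M^2).\label{e2}
\end{align}
The left sides are the diagonal entries of $vC$ in this basis, so their sum is $v\,\tr\,C=\kappa m_h^2+gv$. Eliminating $M^2$ in favour of $y$ shows that $gv$ equals the right side of (\ref{gab}) with $y$ in place of $y_*$. Adding $k_1$ times (\ref{e1}) to $k_2$ times (\ref{e2}), and using $c_\beta^2\kappa_d^2+s_\beta^2\kappa_u^2=1$, gives
\be\label{w}
w\equiv v^2(\lambda_1k_1^2+2\lambda_3k_1k_2+\lambda_2k_2^2)=w_0-c_\beta^2\sigma y .
\ee
We must show $y\leq y_*$, and may assume $y>0$. Then (\ref{e1}) forces $\lambda_3<0$, so stability requires $\lambda_3^2\leq\lambda_1\lambda_2$. Thus $w\geq0$ and
\[
\lambda_1v^2w-y^2=v^4k_2^2(\lambda_1\lambda_2-\lambda_3^2)\geq0 .
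\]
Hence $y^2\leq Lw$, which by (\ref{w}) means $y\leq y_*$.

For equality take (\ref{fam}) with the values (\ref{peta}). It has $M^2=m_\pm^2+\eta_Rv^2/2$ and satisfies (\ref{e1}) with $y=y_*$. It also has $w=y_*^2/L$, so (\ref{w}) holds, and therefore so does (\ref{e2}).
\end{proof}

In the alignment limit $s=0$ this becomes
\be\label{al}
g_{\min}v=(L-m_h^2)\cot^2\beta-pv^2,\qquad pv^2=\sqrt{Lm_h^2+L(L-m_h^2)\cot^4\beta}.
\ee
For $\lb=8\pi/3$ and $\tan\beta\geq2$ we have $p<2.54<\lb/3$ and $0<\eta_R=(m_h^2-g_{\min}v)/v^2<2p$. So (\ref{al}) is the exact minimum for every $m_\pm$. These conditions are strict, so (\ref{gab}) is also exact in a neighbourhood of alignment. The lower bounds in Results~\ref{R2} and~\ref{R3} use only boundedness from below, and so hold in a metastable vacuum too.

\section{125~GeV Higgs rates in the 2HDMs}

Let $R(X)$ be the rate for $gg\to h\to X$ divided by its SM value. We work at leading order in the Type I and Type II models, with $\tan\beta\geq1$ and $m_\pm\geq80\gev$. We omit light-fermion loops and the $\gg$ and $Z\gamma$ shares of the total width. The $W$, top and $H^\pm$ loops~\cite{Djouadi} give the reduced diphoton amplitude
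\be
\kappa_\gamma=a_W\kappa-a_t\kappa_u+\delta,\qquad\delta=-a_0\frac{gv}{2m_\pm^2},\qquad
a_0=\frac{\arcsin^2\!\sqrt\tau-\tau}{6.49\,\tau^2},
\ee
where $\tau=m_h^2/4m_\pm^2$, $a_t=0.283$ and $a_W=1+a_t$. The rates are
\be
R(\gg)=\kappa_u^2\kappa_\gamma^2/\Gamma,\qquad R(ZZ)=\kappa_u^2\kappa^2/\Gamma .
\ee
In Type I the reduced width is $\Gamma=B_F\kappa_u^2+B_V\kappa^2$, with $B_F=0.76$ and $B_V=0.24$. In Type II, $\kappa_d^2$ replaces $\kappa_u^2$ in the down-type part of $B_F$. Extra decay channels can only lower the rates. Equation (\ref{window}) becomes
\be\label{d0}
-\delta_0-\kappa a_0\leq\delta\leq\delta_0,\qquad\delta_0=a_0\,\frac{m_hv\sqrt{\lb}}{2m_\pm^2}.
\ee
For $m_\pm\geq80\gev$ we have $a_0<0.081$ and $\delta_0<0.558$.

\subsection{Single Higgs scenario}

\begin{result}\label{R4}
At fixed $m_\pm$, the supremum of the Type I rate over all other parameters satisfies
\be\label{typeI}
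(1+\delta_0)^2\leq\sup R(\gg)\leq1.01\,(1+\delta_0)^2 .
\ee
In Type II, for $\kappa\geq1/2$,
\be\label{typeII}
R(\gg)\leq\max\left\{1.01\,(1+\delta_0)^2,\ (1+\delta_0/\kappa)^2R(ZZ)\right\}.
\ee
The upper bounds hold whether the 125~GeV state is the lighter or the heavier scalar.
\end{result}

\begin{proof}
Let $\beta\to\pi/2$ in (\ref{fam}) with $\eta_I=0$, adjusting $p$ to keep $m_h$ fixed. By continuity $\kappa,\kappa_u\to1$ and $\delta\to\delta_0$, and no new decay channel is open. This gives the lower bound in (\ref{typeI}).

For the upper bound write $\sqrt{R(\gg)}=F|\kappa_\gamma|$, with $F=|\kappa_u|/\sqrt\Gamma<1.15$. Put $P=a_W\kappa-a_t\kappa_u$, and note that $|\kappa_u|\leq\sqrt2$. If $\kappa_\gamma<0$ or $P\leq0$, then (\ref{d0}) gives $|\kappa_\gamma|\leq0.41+\delta_0$, and so $F|\kappa_\gamma|<1+\delta_0$. We may therefore assume $P>0$ and $0\leq\kappa_\gamma\leq P+\delta_0$.

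Suppose $\kappa_u<0$. By (\ref{yuk}), $|\kappa_u|\leq|s|-\kappa$, so $P\leq\kappa+a_t|s|$. If $|\kappa_u|\leq\kappa$, then $F\leq1$ and $\kappa\leq|s|$, which gives $P<0.91$. Otherwise $2\kappa<|s|$, which gives $P<0.71$. In both cases $F(P+\delta_0)<1+\delta_0$.

Suppose $\kappa_u\geq0$. Put $x=\kappa_u/\kappa$, $z=B_Fx+B_V$ and $\epsilon=a_t/(1+\delta_0)$. Convexity of the square gives $F\leq x/z$, and $\kappa\leq1$ gives $P\leq1-a_t(x-1)$. Hence
\begin{align*}
\frac{\sqrt{R(\gg)}}{1+\delta_0}\leq\frac{x(1+\epsilon-\epsilon x)}{z}
&=\frac{B_F+\epsilon+\epsilon B_V-\epsilon z-B_V(B_F+\epsilon)/z}{B_F^2}\\
&\leq\left(\frac{\sqrt{B_F+\epsilon}-\sqrt{\epsilon B_V}}{B_F}\right)^2 .
\end{align*}
The last expression decreases for $\epsilon<B_V$ and increases for $\epsilon>B_V$. On the allowed interval $0.181\leq\epsilon\leq0.283$ it is thus largest at an endpoint, and it is below $1.0045$ at both. This proves (\ref{typeI}).

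In Type II, $\kappa\geq1/2$ and (\ref{d0}) give $\kappa_\gamma>-\delta_0$. If $\kappa_u\geq\kappa$, then $|\kappa_\gamma|\leq\kappa+\delta_0$, which is the second entry of (\ref{typeII}). If $\kappa_u<\kappa$, then (\ref{yuk}) gives $\kappa_d\geq|\kappa_u|$. The width is then at least the Type I width, so the Type I bound applies.
\end{proof}

\begin{table}[h]
\centering
\begin{tabular}{l|cccccc}
$m_\pm$ [GeV]&80&90&100&200&320&580\\\hline
$\lb=8\pi/3$&2.42&1.93&1.67&1.12&1.046&1.014\\
$\lb=4\pi/3$&1.94&1.63&1.46&1.09&1.032&1.010
\end{tabular}
\caption{The value of $(1+\delta_0)^2$, which is the maximal Type I diphoton rate to within $1\%$.}
\label{tab}
\end{table}

Table~\ref{tab} lists the maxima. The value $1.67$ at $100\gev$ agrees with the numerical finding of Ref.~\cite{Posch}. Very large $\tan\beta$ is not needed. For $m_\pm=90\gev$ and $\lb=8\pi/3$, the aligned points (\ref{al}) have $R(\gg)=1.49$, $1.87$ and $1.92$ at $\tan\beta=3$, $10$ and $20$, with $R(ZZ)=R(\tau\tau)=1$.

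Reference~\cite{DGGJ} also bounds the quartic vertices of the mass eigenstates by $4\pi$. The $A^4$ vertex is $3Z_2$, so Result~\ref{R1} then applies with $\lb=4\pi/3$. The inert limit of (\ref{fam}) with this $\lb$ respects all the vertex bounds. The theoretical constraints of Refs.~\cite{Jiang,DGGJ} therefore allow $1.63$ at $90\gev$, well above the reported $1.3$. A grid easily misses such points: with the masses and angles fixed, $\lambda_1$ crosses its whole allowed range when $M^2$ changes by $L\cot^2\beta$.

The mass ordering is no obstacle either. For $m_\pm<m_h$, the choice $\eta_R=0$ reaches the same limit with the 125~GeV state as the \emph{heavier} scalar, a case in which Refs.~\cite{Jiang,DGGJ} found no enhancement. For both $\eta_I=0$ and $\eta_R=0$, one neutral state is degenerate with $H^\pm$ in the inert limit, and the one-loop contribution to the $T$ parameter vanishes there.

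In Type II, $B\to X_s\gamma$ requires $m_\pm\gtrsim580\gev$~\cite{MS}. For $\kappa\geq0.9$, equation (\ref{typeII}) then gives
\be
R(\gg)\leq\max\{1.024,\ 1.016\,R(ZZ)\}.
\ee
This turns the correlation seen in Refs.~\cite{Jiang,DGGJ} into an inequality with an explicit margin. Some margin is necessary, since the aligned points (\ref{al}) have $R(\gg)>R(ZZ)=1$.

The bound on the ratio can also be used in reverse, in either Type. A measured $R(\gg)/R(ZZ)>1.10$, together with $\kappa_u\geq\kappa\geq0.9$, would require $m_\pm<235\gev$.

\subsection{Degenerate Higgs scenario}

First let both CP-even states have mass $125\gev$, and collect their couplings into two-component vectors. Then $\vec\kappa$ is a unit vector and $\vec\kappa_u=\vec\kappa+\cot\beta\,\vec\kappa_\perp$, where $\vec\kappa_\perp$ is a unit vector orthogonal to it. The sum rule (\ref{sum}) says that $|\vec\delta+\xi a_0\vec\kappa|\leq\delta_0$. By the triangle inequality, the summed diphoton width obeys
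\be
\kappa_{\gamma,h}^2+\kappa_{\gamma,H}^2\leq\left(\sqrt{1+a_t^2\cot^2\beta}+\delta_0\right)^2 .
\ee
The two states share a single allowance $\delta_0$, in quadrature. At large $\tan\beta$ their combined width cannot exceed the maximum for one state.

Next let $m_A=m_h$. The pseudoscalar has no $H^+H^-$ coupling, but its low mass restricts that of $h$. Apply (\ref{crit}) with
\[
\rho=\kappa m_h/\sqrt{\lb},\qquad n=(\kappa,s,n_3),\qquad n_3^2=4\kappa\rho/v-s^2 .
\]
The number $n_3$ is real for $\kappa\geq0.77$. We have $n^T\mathcal M^2n=m_h^2(\kappa^2+4\kappa\rho/v)$ and $\mathbf g\cdot n=g$, and the two entries of the minimum in (\ref{crit}) coincide. It follows that
\be\label{hA}
g\geq\kappa\left[\frac{2(m_\pm^2-m_h^2)}{v}-m_h\sqrt{\lb}\right].
\ee
For $m_\pm>246\gev$ the right side is positive, so the charged-Higgs loop necessarily \emph{reduces} $\kappa_\gamma$. This covers the whole allowed Type II mass range. When $\kappa_u\geq\kappa$, any excess of the summed $\gg$ rate over the $ZZ$ rate must then come from the $A$ itself, which is the mechanism explored in Refs.~\cite{Jiang,FHSS}.

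For $m_\pm\leq m_h$ the degeneracy costs nothing. The inert limit of (\ref{fam}) with $\eta_I=2(m_h^2-m_\pm^2)/v^2$ has $m_A=m_h$ and $\delta=\delta_0$.

\section{Conclusions}

Vacuum stability and unitarity confine the $H^+H^-$ couplings of every 2HDM to the region (\ref{sum}). The most negative coupling, and hence the largest constructive charged-Higgs loop, occurs in the inert limit. Equations (\ref{gmin}) and (\ref{gab}) give the exact cost of mixing in their stated ranges, and explicit softly broken $Z_2$ potentials attain them.

The maximal Type I diphoton rate is $(1+\delta_0)^2$ to within $1\%$. It is larger than the limit of Refs.~\cite{Jiang,DGGJ}, and for a charged Higgs lighter than $125\gev$ it is reached in either mass ordering. In Type II a sizeable diphoton excess requires a comparable or larger $ZZ$ excess. Degenerate states do not add to the charged-Higgs effect.

These statements concern tree-level constraints and leading-order rates. We have not imposed direct searches, a full electroweak fit or the measured signal strengths, and the last of these already excludes the largest entries of Table~\ref{tab}. Such constraints can remove the extremal points, but they leave all our upper bounds on the rates valid.

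\end{document}
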